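\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}

\title{Not every distributive algebraic lattice with compact top\\ is a lattice of equational theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkhoff and Mal'cev asked which lattices occur as the lattice of all equational theories extending a given one. Such a lattice is algebraic and has a compact top element, and the further restrictions found so far are weak forms of distributivity. We show that even full distributivity is not sufficient: some distributive algebraic lattice with compact top and $\aleph_2$ compact elements is not a lattice of equational theories. The bound $\aleph_2$ is optimal. We then show that no sentence of the infinitary logic $\mathcal L_{\infty,\infty}$ about compact elements characterizes lattices of equational theories, even among distributive lattices. Our lattices are built by repeatedly attaching \emph{distributive closures} through \emph{join constraints}, which resemble tools that En and Faenza developed for stable matchings.
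\end{abstract}

\section{Introduction}

The equational theories that extend a given theory $\Sigma$ form a lattice $L(\Sigma)$, which is dual to the lattice of subvarieties of the variety defined by $\Sigma$. The problem of describing these lattices up to isomorphism goes back to \citet{birkhoff} and \citet{malcev}; see \citet{lampe94} for a survey. We call a lattice \emph{representable} if it is isomorphic to $L(\Sigma)$ for some $\Sigma$, in a signature of any cardinality.

A representable lattice is algebraic, and its top element is compact because it is generated by the identity $\vx\approx\vy$. These two properties were once conjectured to be sufficient. \citet{lampe86} refuted the conjecture by proving the \emph{zipper condition}: if $\bigvee_i a_i=1$ and $a_i\wedge c=z$ for all $i$, then $c=z$. In particular, the diamond $M_3$ is not representable. Stronger conditions were later found by \citet{erne} and \citet{lampe91}. They too are weak forms of the distributive law.

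This leaves a basic test case: \emph{is every distributive algebraic lattice with compact top representable?} The answer is positive when there are at most $\aleph_1$ compact elements, since such a lattice is the ideal lattice of a unital ring \citep{wehrung00}. Larger distributive lattices are known that are not congruence lattices of algebras with permuting congruences \citep{rtw}, or of lattices \citep{wehrung07,ruzicka}. These results do not decide the question, because a free algebra need not have permuting fully invariant congruences or a compatible semilattice operation. To the best of our knowledge, the question has remained open.

\smallskip
\noindent{\bf Our contributions.} Our first result answers the question in the negative, at the smallest possible cardinality.

\begin{theorem}[Distributivity does not imply representability]\label{thm:main1}
There is a distributive algebraic lattice with compact top element and exactly $\aleph_2$ compact elements that is not isomorphic to $L(\Sigma)$ for any equational theory $\Sigma$. No such lattice has fewer than $\aleph_2$ compact elements.
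\end{theorem}

One could still hope to solve the Birkhoff--Mal'cev problem with a longer list of conditions. An algebraic lattice is determined by its semilattice of compact elements, so it is natural to state the conditions there. Our second result shows that this cannot be done, even if we allow conjunctions and quantifier blocks of arbitrary infinite length.

\begin{theorem}[Representability has no infinitary axiomatization]\label{thm:main2}
Let $\sigma$ be a sentence of $\mathcal L_{\infty,\infty}$ in the language $\{\vee,0,1\}$. There are two distributive algebraic lattices with compact top, one representable and one not, such that $\sigma$ has the same truth value in their semilattices of compact elements.
\end{theorem}

A set of sentences can be replaced by its conjunction, so Theorem~\ref{thm:main2} also covers axiom systems of any size. It does not exclude descriptions that quantify over auxiliary algebras, such as that of \citet{nurakunov}. Neither theorem determines which finite lattices are representable.

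\smallskip
\noindent{\bf The techniques: Theorem 1.} To realize every finite lattice by stable matchings, \citet{enfaenza} embed the lattice in a \emph{distributive closure} and describe the image by \emph{join constraints}. They enforce the constraints through augmentations, which add auxiliary agents in a controlled way. We use their terminology for similar ingredients, which here work in the opposite direction. We start from a non-distributive semilattice in which $1=a_0^\xi\vee a_1^\xi$ for many indices $\xi$. An augmentation adds a separate copy of the distributive closure of each small subsemilattice, and ties it to the old elements by join constraints. Iteration yields a distributive semilattice $G$. Since the copies are unrelated to each other, $G$ has an \emph{absorption} property (Lemma~\ref{lem:absorption}): under suitable independence assumptions, $z\le x\vee y$ implies $z\le y$.

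Now suppose that $G$ is the semilattice of compact elements of $L(\Sigma)$. Each equation $1=a_0^\xi\vee a_1^\xi$ gives a derivation of $\vx\approx\vy$, that is, a path from $\vx$ to $\vy$ in the monoid of binary terms. We insert one such path in a long product of terms and follow it step by step. Absorption lets us remove the error made at each step, at the price of dropping one factor of the product (Lemma~\ref{lem:product}). Repeating the argument, we derive $\vx\approx\vy$ from $\Sigma$ alone, a contradiction.

\smallskip
\noindent{\bf The techniques: Theorem 2.} The construction works when ``small'' means ``of size less than $\kappa$'', for any infinite regular cardinal $\kappa$. Each distributive closure is a power set, and hence is the semilattice of finitely generated ideals of a suitable product of simple rings. For large $\kappa$, we use this to build a chain of rings whose union represents a subsemilattice of $G$ that $\sigma$ cannot distinguish from $G$.

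\smallskip
\noindent{\bf Additional related work.} The closest earlier work is the solution of the congruence lattice problem by \citet{wehrung07}, whose cardinality bound was lowered to $\aleph_2$ by \citet{ruzicka}. We take from Wehrung the initial semilattice and the idea of a descending induction along paths. For $\kappa=\aleph_0$, our tower is a variant of the free distributive extension of \citet{ploscicatuma} that he uses, and Lemma~\ref{lem:absorption} is a stronger, one-sided analogue of his Evaporation Lemma. His other main tool, the Erosion Lemma, needs a semilattice operation. Lemma~\ref{lem:product} replaces it and needs neither commutativity nor idempotence. Our choice of indices follows the proof of the free set theorem of \citet{kuratowski}.

The use of a binary operation with a left unit and a left zero to study $L(\Sigma)$ is due to \citet{mckenzie} and \citet{lampe86}, and monoids appear in \citet{newrly} and \citet{nurakunov}. \citet{wehrung21} proved infinitary non-axiomatizability for several other classes, among them the semilattices of finitely generated ideals of rings. The finite lattice representation problem, for which \citet{openai} recently gave a negative solution, concerns congruences of finite algebras and is not used here.

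\section{Preliminaries}

We work in ZFC. For an element $s$ of a poset, ${\downarrow}s$ denotes the set of all $c\le s$.

\subsection{Semilattices and equational theories}

By a \emph{semilattice} we mean a join-semilattice with a least element $0$ and a greatest element $1\ne0$. Subsemilattices contain $0$ and $1$, and homomorphisms preserve $\vee$, $0$ and $1$. An \emph{ideal} of a semilattice $S$ is a nonempty lower closed set that is closed under finite joins. It is \emph{proper} if it omits $1$.

The ideals of $S$ form an algebraic lattice $\Id S$ with compact top, whose semilattice of compact elements is isomorphic to $S$. Every nontrivial algebraic lattice with compact top arises in this way. The lattice $\Id S$ is distributive if and only if $S$ is \emph{distributive}, which means that $c\le u\vee v$ implies $c=u'\vee v'$ for some $u'\le u$ and $v'\le v$.

Fix a set of finitary operation symbols. An \emph{equational theory} is a fully invariant congruence of the algebra of terms in countably many variables. The join of two theories is the transitive closure of their union. The compact elements of $L(\Sigma)$ are the theories generated by $\Sigma$ and finitely many identities. We denote the set of these theories by $L_c(\Sigma)$.

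The following standard fact is our source of representable lattices.

\begin{lemma}[Ideal lattices of rings are representable]\label{lem:rings}
The lattice of two-sided ideals of a unital ring $R$ is representable.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the theory of left $R$-modules. Modulo $\Sigma$, every identity is equivalent to one of the form $\sum_i r_i\vx_i\approx0$, and hence to the set of identities $r_i\vx\approx0$. So a theory extending $\Sigma$ is determined by the set of those $r$ for which it contains $r\vx\approx0$. This set is a two-sided ideal. Every two-sided ideal $I$ arises from the theory of the module $R/I$, and the correspondence preserves inclusion in both directions.
\end{proof}

The next result is used only for the last sentence of Theorem~\ref{thm:main1}.

\begin{theorem}[\citet{wehrung00}]\label{thm:aleph1}
Every distributive algebraic lattice with at most $\aleph_1$ compact elements is isomorphic to the lattice of two-sided ideals of a von Neumann regular ring. If the top element is compact, the ring can be taken to be unital.
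\end{theorem}

\subsection{Join constraints}

We need only the conjunctive form of the join constraints of \citet{enfaenza}, but on infinite ground sets.

\begin{definition}[Join constraint]
A \emph{join constraint} on a set $X$ is an expression $F\vdash c$, where $c\in X$ and $F\subseteq X$ is finite and possibly empty. Given a family of join constraints, a set $W\subseteq X$ is \emph{closed} if $F\subseteq W$ implies $c\in W$ for each constraint $F\vdash c$ in the family. \hfill$\diamond$
\end{definition}

The finitely generated closed sets, ordered by inclusion, have a least element and finite joins. We say that this structure is \emph{presented} by the constraints. We call the elements of $X$ its \emph{generators}, and also write $c$ for the closed set generated by $c\in X$. Two properties will be used.
\begin{enumerate}[(P1)]
\item For finite $F\subseteq X$, we have $c\le\bigvee F$ if and only if every closed set containing $F$ contains $c$.
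\item Let $f$ map $X$ to a semilattice, with $f(c)\le\bigvee f(F)$ for each constraint $F\vdash c$. Then $f$ induces a map on the presented structure that preserves $\vee$ and $0$.
\end{enumerate}
Property (P1) restates the definition. Property (P2) holds because each set $f^{-1}({\downarrow}s)$ is closed.

\section{Attaching distributive closures}

In this section we construct the semilattice $G$ and prove the obstruction behind both main theorems. Throughout, $\kappa$ is an infinite regular cardinal, and a set is \emph{small} if its size is less than $\kappa$. For Theorem~\ref{thm:main1} we take $\kappa=\aleph_0$, so that small means finite.

\subsection{Distributive closures and augmentations}

\begin{definition}[Distributive closure]
Let $T$ be a semilattice, and let $X_T$ be the set of its proper ideals. The \emph{distributive closure} of $T$ is the power set of $X_T$, together with the map
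\[
\psi_T(c)=\{I\in X_T\mid c\notin I\}\qquad(c\in T).\tag*{$\diamond$}
\]
\end{definition}

The map $\psi_T$ sends $0$ to $\emptyset$, $1$ to $X_T$, and joins to unions. It is an order-embedding: if $c\not\le u$, then the ideal of $T$ generated by $u$ lies in $\psi_T(c)\setminus\psi_T(u)$. This classical embedding plays the role of the partial representation of \citet{enfaenza}. We use the complemented dual form, so that joins are preserved, and we do not restrict to irreducible elements or to lower closed sets.

\begin{example}
Let $T=M_3$, with atoms $u,v,w$. Then $X_T=\{{\downarrow}0,{\downarrow}u,{\downarrow}v,{\downarrow}w\}$. In $T$, the inequality $w\le u\vee v$ violates distributivity. In the distributive closure, $\psi_T(w)=\{{\downarrow}0,{\downarrow}u,{\downarrow}v\}$ is the union of $\{{\downarrow}0,{\downarrow}v\}\subseteq\psi_T(u)$ and $\{{\downarrow}0,{\downarrow}u\}\subseteq\psi_T(v)$. \hfill$\triangle$
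\end{example}

\begin{definition}[Augmentation]\label{def:aug}
Let $S$ be a semilattice. Introduce an auxiliary generator $[T,U]$ for each small subsemilattice $T\subseteq S$ and each $U\subseteq X_T$. The \emph{augmentation} $S^+$ is presented by the elements of $S$, the auxiliary generators, and the following join constraints.
\begin{enumerate}[(i)]
\item {\bf Joins in $S$:} $F\vdash c$ whenever $F\subseteq S$ is finite and $c\le\bigvee F$ in $S$.
\item {\bf Joins in a closure:} $\{[T,U_1],\dots,[T,U_r]\}\vdash[T,U]$ whenever $r\ge0$ and $U\subseteq U_1\cup\dots\cup U_r$.
\item {\bf Attachment:} $\{c\}\vdash[T,\psi_T(c)]$ and $\{[T,\psi_T(c)]\}\vdash c$ for all $c\in T$. \hfill$\diamond$
\end{enumerate}
\end{definition}

Since $[T,U]\le[T,X_T]=1$, the top of $S$ is also the top of $S^+$. The next lemma supplies all the closed sets that we need.

\begin{lemma}[Closed sets of an augmentation]\label{lem:closed}
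Let $J$ be an ideal of $S$, and let $U_T\subseteq X_T$ for each small subsemilattice $T$. Suppose that, whenever $U_T\ne\emptyset$,
\begin{equation}\label{eq:closed}
c\in T,\quad u\in J\cap T,\quad \psi_T(c)\subseteq U_T\cup\psi_T(u)\qquad\Longrightarrow\qquad c\in J.
\end{equation}
Then the following set is closed:
\[
W=J\cup\{[T,U]\mid U\subseteq U_T\cup\psi_T(u)\text{ for some }u\in J\cap T\}.
\]
\end{lemma}
\begin{proof}
The constraints (i) hold because $J$ is an ideal. The constraints (ii) hold because $J\cap T$ contains $0$ and is closed under joins, which $\psi_T$ sends to unions. For the first constraint in (iii), take $u=c$. The second is exactly \eqref{eq:closed}. When $U_T=\emptyset$, condition \eqref{eq:closed} holds automatically, since $\psi_T$ is an order-embedding.
\end{proof}

\begin{corollary}[Augmentation preserves the old order]\label{cor:embed}
The natural homomorphism $S\to S^+$ is an order-embedding. Moreover, $[T,U]=0$ only if $U=\emptyset$.
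\end{corollary}
\begin{proof}
Apply (P1) and Lemma~\ref{lem:closed} with all $U_T$ empty. Use $J={\downarrow}s$, for $s\in S$, for the first statement, and $J=\{0\}$ for the second.
\end{proof}

From now on, we regard $S$ as a subsemilattice of $S^+$.

\subsection{The semilattice $G$}

Fix a set $\Omega$ of size $\kappa^{++}$. Let $S_0$ be the semilattice generated by elements $a_0^\xi,a_1^\xi$, for $\xi\in\Omega$, subject to the relations $a_0^\xi\vee a_1^\xi=1$. Concretely, its elements are $1$ and the finite sets of generators that contain no pair $\{a_0^\xi,a_1^\xi\}$. These sets are ordered by inclusion. Put $S_{\alpha+1}=S_\alpha^+$, take unions at limit ordinals, and let
\[
G=S_\kappa.
\]
Since $\kappa$ is regular, every small subset of $G$ is contained in some $S_\alpha$ with $\alpha<\kappa$.

\begin{lemma}[$G$ is distributive]\label{lem:distributive}
The semilattice $G$ is distributive. If $\kappa=\aleph_0$, then $|G|=\aleph_2$.
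\end{lemma}
\begin{proof}
Let $c\le u\vee v$ in $S_\alpha$, with $\alpha<\kappa$, and let $T$ be the finite subsemilattice generated by $c,u,v$. In $S_{\alpha+1}$, the element $c$ is the join of $[T,\psi_T(c)\cap\psi_T(u)]\le u$ and $[T,\psi_T(c)\cap\psi_T(v)]\le v$.

If $\kappa=\aleph_0$, then $|S_0|=\aleph_2$. Each of the countably many augmentations adds finitely many generators per finite subsemilattice, so the size does not change.
\end{proof}

We next record which indices an element depends on. For $Y\subseteq\Omega$, define subsemilattices $S_\alpha(Y)\subseteq S_\alpha$ as follows.
\begin{itemize}
\item $S_0(Y)$ is generated by the elements $a_i^\xi$ with $\xi\in Y$.
\item $S_{\alpha+1}(Y)$ is generated by $S_\alpha(Y)$ and those auxiliary generators $[T,U]$ of $S_\alpha^+$ for which $T\subseteq S_\alpha(Y)$.
\item At limit ordinals, take unions.
\end{itemize}
Put $G(Y)=S_\kappa(Y)$. These sets increase with $\alpha$ and with $Y$. By induction on $\alpha$ and the regularity of $\kappa$, every $w\in G$ lies in $G(Y)$ for some small $Y$. Fix one such set and call it $\supp w$. Thus $w\in G(\Omega\setminus A)$ whenever $A\cap\supp w=\emptyset$.

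\begin{definition}[Bounded element]
Let $A\subseteq\Omega$ be finite. An element $w\in G$ is \emph{$A$-bounded} if $w\le\bigvee_{\xi\in A}a^\xi_{\varepsilon(\xi)}$ for some $\varepsilon:A\to\{0,1\}$. \hfill$\diamond$
\end{definition}

\begin{lemma}[Bounded elements can be eliminated]\label{lem:elimination}
Let $w\in G$ be $A$-bounded, and let $c,u\in G(\Omega\setminus A)$. If $c\le u\vee w$, then $c\le u$. In particular, the only $A$-bounded element of $G(\Omega\setminus A)$ is $0$.
\end{lemma}
\begin{proof}
It suffices to find an endomorphism $\rho$ of $G$ that fixes $G(\Omega\setminus A)$ pointwise and sends $w$ to $0$. Let $\varepsilon$ witness that $w$ is $A$-bounded. For $\xi\in A$, put $\rho(a^\xi_{\varepsilon(\xi)})=0$ and $\rho(a^\xi_{1-\varepsilon(\xi)})=1$, and let $\rho$ fix the other generators of $S_0$. This respects the defining relations, so it gives an endomorphism of $S_0$.

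Suppose that $\rho$ is an endomorphism of $S_\alpha$. If $T$ is a small subsemilattice, then so is $\rho(T)$. For $I\in X_{\rho(T)}$, the set $T\cap\rho^{-1}(I)$ is a proper ideal of $T$. Define
\[
\rho([T,U])=\bigl[\rho(T),\{I\in X_{\rho(T)}\mid T\cap\rho^{-1}(I)\in U\}\bigr].
\]
The map on the second coordinate preserves unions and $\emptyset$, and it sends $\psi_T(c)$ to $\psi_{\rho(T)}(\rho(c))$. So all constraints of Definition~\ref{def:aug} are respected, and $\rho$ extends to $S_{\alpha+1}$ by (P2). If $\rho$ fixes $T$ pointwise, then it fixes every $[T,U]$. Taking unions at limit ordinals gives the required endomorphism of $G$.
\end{proof}

\subsection{Absorption}

The following lemma is the main property of $G$.

\begin{lemma}[Absorption]\label{lem:absorption}
Let $A,B\subseteq\Omega$ be finite, and let $\delta\in\Omega\setminus A$. Suppose that
\begin{enumerate}[(a)]
\item $x\in G(\Omega\setminus B)$ is both $A$-bounded and $\{\delta\}$-bounded;
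\item $y\in G(\Omega\setminus A)$ is $B$-bounded;
\item $z\in G(\Omega\setminus\{\delta\})$.
\end{enumerate}
Then $z\le x\vee y$ implies $z\le y$.
\end{lemma}

\begin{example}
The analogous statement fails in the free Boolean algebra on generators $a,b,c$, which we think of as having indices in $A$, $B$ and $\{\delta\}$ respectively. Take $x=a\wedge c$, $y=b\wedge\neg c$ and $z=a\wedge b$. Then $z\le x\vee y$, but $z\not\le y$. In $G$, the substitutes for these three meets come from different distributive closures, and no join constraint relates them. \hfill$\triangle$
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:absorption}]
We prove the statement for $x\in S_\alpha(\Omega\setminus B)$, $y\in S_\alpha(\Omega\setminus A)$ and $z\in S_\alpha(\Omega\setminus\{\delta\})$, by induction on $\alpha$. If $\alpha=0$, then (a) and $\delta\notin A$ force $x=0$. At a limit ordinal, the three memberships already hold at an earlier stage.

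Assume the statement for $\alpha$, and let $x,y,z$ be given at stage $\alpha+1$. Write
\[
x=s_x\vee\bigvee_T[T,U^x_T],\qquad y=s_y\vee\bigvee_T[T,U^y_T],\qquad z=s_z\vee\bigvee_T[T,U^z_T],
\]
where $T$ ranges over the small subsemilattices of $S_\alpha$ and only finitely many of the sets $U_T^x,U_T^y,U_T^z$ are nonempty. We can choose these expressions so that $s_x\in S_\alpha(\Omega\setminus B)$, and $T\subseteq S_\alpha(\Omega\setminus B)$ whenever $U_T^x\neq\emptyset$. We do the same for $y$ with $\Omega\setminus A$, and for $z$ with $\Omega\setminus\{\delta\}$.

Let $J$ be the set of all $c\in S_\alpha$ such that $c\le x'\vee y'$ for some $x'\in S_\alpha(\Omega\setminus B)$ and $y'\in S_\alpha(\Omega\setminus A)$ with $x'\le x$ and $y'\le y$. This is an ideal of $S_\alpha$. Any such $x'$ and $y'$ satisfy (a) and (b), so the induction hypothesis gives
\begin{equation}\label{eq:ih}
c\le y\qquad\text{for all }c\in J\cap S_\alpha(\Omega\setminus\{\delta\}).
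\end{equation}

\noindent\emph{A closed set containing $x$ and $y$.} Put $U_T=U_T^x\cup U_T^y$. We verify \eqref{eq:closed}. Suppose that $U_T\ne\emptyset$, $c\in T$, $u\in J\cap T$ and $\psi_T(c)\subseteq U_T\cup\psi_T(u)$. Then
\[
c\le[T,U_T^x]\vee[T,U_T^y]\vee u\le x\vee y.
\]

\noindent{\bf Case 1:} $U_T^x\ne\emptyset$. Then $c$ and $x$ lie in $G(\Omega\setminus B)$, while $y$ is $B$-bounded. Lemma~\ref{lem:elimination} gives $c\le x$. Hence $c\in J$, as witnessed by $x'=c$ and $y'=0$.

\noindent{\bf Case 2:} $U_T^y\ne\emptyset$. Then $c$ and $y$ lie in $G(\Omega\setminus A)$, while $x$ is $A$-bounded. Lemma~\ref{lem:elimination} gives $c\le y$, and again $c\in J$.

So the set $W$ of Lemma~\ref{lem:closed} is closed. It contains all the generators in the expressions for $x$ and $y$. By (P1) and $z\le x\vee y$, it also contains all the generators in the expression for $z$.

\smallskip
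\noindent\emph{Each generator of $z$ is below $y$.} We have $s_z\in J$, so $s_z\le y$ by \eqref{eq:ih}. Now let $U_T^z\ne\emptyset$, so that $T\subseteq S_\alpha(\Omega\setminus\{\delta\})$. Since $[T,U_T^z]\in W$, there is $u\in J\cap T$ with
\[
[T,U_T^z]\le[T,U_T^x]\vee[T,U_T^y]\vee u.
\]
The element $[T,U_T^x]$ lies in $G(\Omega\setminus\{\delta\})$, and it is $\{\delta\}$-bounded because it is below $x$. By Lemma~\ref{lem:elimination}, it equals $0$. Also $[T,U_T^y]\le y$, and $u\le y$ by \eqref{eq:ih}. Therefore $[T,U_T^z]\le y$, and so $z\le y$.
\end{proof}

\subsection{Metric monoids}

We now isolate the structure that an equational theory would impose on $G$.

\begin{definition}[Connected metric monoid]
Let $S$ be a semilattice. A \emph{metric monoid over $S$} consists of a monoid $M$ with unit $e$, an element $o\in M$ with $op=o$ for all $p\in M$, and a symmetric map $d:M\times M\to S$ such that
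\[
d(p,p)=0,\qquad d(p,r)\le d(p,q)\vee d(q,r),\qquad d(pq,p'q')\le d(p,p')\vee d(q,q').
\]
It is \emph{connected} if, whenever $u\vee v=1$ in $S$, there is a \emph{path} $e=h_0,h_1,\dots,h_n=o$ in $M$ such that each $d(h_k,h_{k+1})$ is below $u$ or below $v$. \hfill$\diamond$
\end{definition}

\begin{lemma}[Binary terms form a connected metric monoid]\label{lem:terms}
Let $\Sigma$ be an equational theory that does not contain $\vx\approx\vy$. There is a connected metric monoid over $L_c(\Sigma)$ with $d(e,o)=1$.
\end{lemma}
\begin{proof}
Let $M$ be the set of terms in the variables $\vx,\vy$, and let $pq$ be the term $p(q,\vy)$. This product is associative, $e=\vx$ is its unit, and $o=\vy$ satisfies $op=o$. Let $d(p,q)$ be the theory generated by $\Sigma$ and $p\approx q$. Then $d$ is symmetric, $d(p,p)=0$, the triangle inequality holds, and $d(e,o)=1$. From $p\approx p'$ and $q\approx q'$ we obtain $p(q,\vy)\approx p'(q,\vy)\approx p'(q',\vy)$, which gives the inequality for products.

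If $u\vee v=1$, then $\vx\approx\vy$ lies in the transitive closure of $u\cup v$. So there is a sequence of terms from $\vx$ to $\vy$ in which each consecutive pair belongs to $u$ or to $v$. Substituting $\vy$ for every variable other than $\vx$ turns this sequence into a path in $M$.
\end{proof}

\begin{theorem}[Connected metric monoids over $G$ collapse]\label{thm:collapse}
Every connected metric monoid over $G$ satisfies $d(e,o)=0$.
\end{theorem}

We first attach a norm to each element of the monoid (Lemma~\ref{lem:norm}). We then show that any large family of elements whose norms are bounded on disjoint sets has a product of norm $0$ (Lemma~\ref{lem:product}). An induction from the end of the paths to their start completes the proof.

\subsubsection{Proof of Theorem~\ref{thm:collapse}}

Fix a connected metric monoid $M$ over $G$.

\paragraph{Norms.} For $p\in M$, put $\|p\|=d(p,po)$. In the setting of Lemma~\ref{lem:terms}, this is the least theory in $L(\Sigma)$ in which $p$ does not depend on $\vx$. Note that $\|o\|=0$ and $\|e\|=d(e,o)$.

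\begin{lemma}[Properties of the norm]\label{lem:norm}
For all $p,p',q,q'\in M$, we have:
\begin{enumerate}[(i)]
\item $d(pq,pq')\le\|p\|$;
\item $\|pq\|\le\|p\|$ and $\|pq\|\le\|q\|$;
\item $\|p\|\le\|p'\|\vee d(p,p')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d(pq,po)=d(pq,poq)\le\|p\|$, and likewise for $q'$. This gives (i). The first part of (ii) is (i) with $q'=qo$, and the second is $d(pq,pqo)\le d(q,qo)$. For (iii), apply the triangle inequality to the sequence $p,\,p',\,p'o,\,po$.
\end{proof}

\paragraph{Choice of the indices.} For each $\xi\in\Omega$, connectedness gives a path $e=h_0^\xi,\dots,h^\xi_{n(\xi)}=o$ in which every $d(h_k^\xi,h_{k+1}^\xi)$ is $\{\xi\}$-bounded. Choose a set $\Omega_1\subseteq\Omega$ of size $\kappa^+$ on which $n(\xi)$ takes a constant value $n$. Let $M_1$ be the submonoid generated by the elements $h_k^\xi$ with $\xi\in\Omega_1$.

Since $|M_1|\le\kappa^+$ and $|\Omega|=\kappa^{++}$, there is $\delta\in\Omega\setminus\Omega_1$ that lies outside $\supp\|p\|$ for every $p\in M_1$. Thus
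\begin{equation}\label{eq:delta}
\|p\|\in G(\Omega\setminus\{\delta\})\qquad\text{for all }p\in M_1.
\end{equation}
Write $e=g_0,\dots,g_m=o$ for the path chosen for $\delta$.

\begin{lemma}[Bounded elements have a product of norm zero]\label{lem:product}
Let $A_\iota\subseteq\Omega_1$, for $\iota<\kappa^+$, be pairwise disjoint finite sets. Let $p_\iota\in M_1$ be such that $\|p_\iota\|$ is $A_\iota$-bounded. Then some finite product of the elements $p_\iota$ has norm $0$.
\end{lemma}
\begin{proof}
\emph{The last factor.} Let $M_0$ be the submonoid generated by the $p_\iota$ with $\iota<\kappa$. The union of the sets $\supp d(rg_k,rg_{k+1})$, over $r\in M_0$ and $k<m$, has size at most $\kappa$. Hence it is disjoint from $A_\beta$ for some $\beta$ with $\kappa\le\beta<\kappa^+$. Put $B=A_\beta$ and $q=p_\beta$. Then
\begin{equation}\label{eq:B}
d(rg_k,rg_{k+1})\in G(\Omega\setminus B)\qquad\text{for all }r\in M_0\text{ and }k<m.
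\end{equation}

\noindent\emph{The other factors.} We define $r_m,r_{m-1},\dots,r_0\in M_0$ in this order, starting from $r_m=e$. Given $r_{k+1}$, put
\[
y_k=\|r_{k+1}g_{k+1}q\|.
\]
The set $\supp y_k$ is small, so it is disjoint from $A_{\iota_k}$ for some $\iota_k<\kappa$. Put
\[
r_k=p_{\iota_k}r_{k+1},\qquad x_k=d(r_kg_k,r_kg_{k+1}).
\]
Finally, let $z=\|r_0q\|$. For every $k<m$, the elements $x_k,y_k,z$ satisfy the hypotheses of Lemma~\ref{lem:absorption} with $A=A_{\iota_k}$. Indeed, $\delta\notin A$ because $A\subseteq\Omega_1$, and the following hold.
\begin{enumerate}[(a)]
\item We have $x_k\in G(\Omega\setminus B)$ by \eqref{eq:B}. It is $A$-bounded because $x_k\le\|p_{\iota_k}\|$, by Lemma~\ref{lem:norm}(i). It is $\{\delta\}$-bounded because $x_k\le d(g_k,g_{k+1})$.
\item We have $y_k\in G(\Omega\setminus A)$ by the choice of $\iota_k$. It is $B$-bounded because $y_k\le\|q\|$, by Lemma~\ref{lem:norm}(ii).
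\item We have $z\in G(\Omega\setminus\{\delta\})$ by \eqref{eq:delta}.
\end{enumerate}

\noindent\emph{Following the path.} We claim that $z\le\|r_kg_kq\|$ for $k=0,\dots,m$. For $k=0$ this is an equality, as $g_0=e$. If the claim holds for some $k<m$, then parts (iii) and (ii) of Lemma~\ref{lem:norm} give
\[
z\le\|r_kg_kq\|\le d(r_kg_kq,r_kg_{k+1}q)\vee\|p_{\iota_k}r_{k+1}g_{k+1}q\|\le x_k\vee y_k.
\]
By Lemma~\ref{lem:absorption}, $z\le y_k=\|r_{k+1}g_{k+1}q\|$, which is the claim for $k+1$. For $k=m$ we obtain $z\le\|oq\|=\|o\|=0$. So $r_0q$ is the required product.
\end{proof}

\paragraph{Conclusion of the proof.} For $0\le k\le n$ and $Y\subseteq\Omega_1$, a \emph{$k$-word over $Y$} is a finite product $h_k^{\xi_1}\cdots h_k^{\xi_s}$ with all $\xi_i\in Y$. Repeated indices are allowed. We prove the following statement by descending induction on $k$.
\begin{quote}
$(Z_k)$\quad For every $E\subseteq\Omega_1$ with $|E|\le\kappa$, some $k$-word over $\Omega_1\setminus E$ has norm $0$.
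\end{quote}
The statement $(Z_n)$ holds because $h_n^\xi=o$ for all $\xi\in\Omega_1$.

Assume $(Z_{k+1})$, and fix $E$. By recursion on $\iota<\kappa^+$, choose pairwise disjoint finite sets $A_\iota\subseteq\Omega_1\setminus E$ and $(k+1)$-words $p'_\iota$ over $A_\iota$ with $\|p'_\iota\|=0$. This is possible because at most $\kappa$ indices are excluded at each step.

Let $p_\iota$ be obtained from $p'_\iota$ by replacing each factor $h_{k+1}^\xi$ by $h_k^\xi$. For each $\xi\in\Omega_1$, choose $\varepsilon(\xi)$ with $d(h_k^\xi,h_{k+1}^\xi)\le a^\xi_{\varepsilon(\xi)}$. By Lemma~\ref{lem:norm}(iii),
\[
\|p_\iota\|\le d(p_\iota,p'_\iota)\le\bigvee_{\xi\in A_\iota}a^\xi_{\varepsilon(\xi)}.
\]
So $\|p_\iota\|$ is $A_\iota$-bounded. By Lemma~\ref{lem:product}, some finite product of the $p_\iota$ has norm $0$. This product is a $k$-word over $\Omega_1\setminus E$, which proves $(Z_k)$.

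Every $0$-word equals $e$. Hence $(Z_0)$ gives $d(e,o)=\|e\|=0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}

Let $G$ be constructed from any infinite regular cardinal $\kappa$. By Lemma~\ref{lem:distributive}, $\Id G$ is a distributive algebraic lattice with compact top. Suppose that $\Id G\cong L(\Sigma)$. Then $\Sigma$ does not contain $\vx\approx\vy$, and $G\cong L_c(\Sigma)$. By Lemma~\ref{lem:terms}, there is a connected metric monoid over $G$ with $d(e,o)=1$. This contradicts Theorem~\ref{thm:collapse}. Hence $\Id G$ is not representable.

For $\kappa=\aleph_0$, the lattice $\Id G$ has exactly $\aleph_2$ compact elements, by Lemma~\ref{lem:distributive}. On the other hand, Theorem~\ref{thm:aleph1} and Lemma~\ref{lem:rings} show that every distributive algebraic lattice with compact top and at most $\aleph_1$ compact elements is representable. \hfill$\square$

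\medskip
The same argument applies to congruence lattices. For bounded lattices, the next statement recovers the conclusion of \citet{wehrung07} and \citet{ruzicka}. It also covers, for instance, all monoids with zero.

\begin{corollary}[Algebras with a compatible monoid operation]
Let $M$ be an algebra that carries a monoid operation with a left zero, compatible with every congruence of $M$. Then the congruence lattice of $M$ is not isomorphic to $\Id G$.
\end{corollary}
\begin{proof}
Let $d(p,q)$ be the congruence generated by $(p,q)$. Then $d(e,o)=1$, since $p=ep$ is congruent to $op=o$ modulo $d(e,o)$ for every $p$. The join of two congruences is the transitive closure of their union. So an isomorphism with $\Id G$ would make $M$ a connected metric monoid over $G$, contrary to Theorem~\ref{thm:collapse}.
\end{proof}

\section{Rings valued in $G$}

We next show that the distributive closures inside $G$ can be used to extend rings. In this section and the next, $\nu$ is an infinite cardinal and $\kappa=\nu^+$. Thus a set is small if its size is at most $\nu$. All rings are nonzero unital algebras over the two-element field $\mathbb F_2$, and all embeddings preserve the unit.

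\subsection{Basic definitions}

\begin{definition}[Valued ring]
A \emph{valued ring} is a ring $R$ together with a map $v:R\to G$ such that $v(1)=1$ and, for all $a,b\in R$,
\[
v(a)=0\iff a=0,\qquad v(a+b)\le v(a)\vee v(b),\qquad v(ab)\le v(a),\qquad v(ab)\le v(b).
\]
An \emph{extension} of $(R,v)$ is a valued ring that contains $R$ as a subring and whose map extends $v$. \hfill$\diamond$
\end{definition}

We recall a well-known embedding, with its short proof.

\begin{lemma}[Embedding in a simple ring]\label{lem:simple}
Every ring $R$ embeds in a ring $K$ such that, for each nonzero $f\in K$, there are $g,h\in K$ with $hfg=1$.
\end{lemma}
\begin{proof}
Let $\theta\ge|R|$ be an infinite cardinal, and let $V$ be the free left $R$-module on $\theta$ generators. It has dimension $\theta$ over $\mathbb F_2$. Let $K$ be the quotient of $\operatorname{End}_{\mathbb F_2}(V)$ by the ideal of maps of rank less than $\theta$. Each nonzero element of $R$ acts on $V$ with rank $\theta$, so $R$ embeds in $K$. If $f$ has rank $\theta$, let $g$ map $V$ isomorphically onto a complement of $\ker f$. Then $fg$ is injective, and so it has a left inverse $h$.
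\end{proof}

\subsection{Enforcing join constraints on ideals}

\begin{lemma}[Valued rings can be extended]\label{lem:extend}
Let $(R,v)$ be a small valued ring, and let $T$ be a small subsemilattice of $G$ containing $v(R)$. There is a small extension $(R',v')$ of $(R,v)$ such that:
\begin{enumerate}[(i)]
\item $T\subseteq v'(R')$;
\item if $a,b_1,\dots,b_r\in R$ and $v(a)\le v(b_1)\vee\dots\vee v(b_r)$, then $a$ lies in the two-sided ideal of $R'$ generated by $b_1,\dots,b_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\alpha<\kappa$ with $T\subseteq S_\alpha$, and let $[T,U]$ denote the auxiliary generators of $S_\alpha^+$. For $I\in X_T$, the set $v^{-1}(I)$ is a proper two-sided ideal of $R$. Embed $R/v^{-1}(I)$ in a ring $K_I$ as in Lemma~\ref{lem:simple}, and let $K=\prod_{I\in X_T}K_I$. The natural map $R\to K$ is injective, because $\{0\}\in X_T$ and $v^{-1}(0)=\{0\}$. We identify $R$ with its image.

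For $a\in K$, put
\[
N(a)=\{I\in X_T\mid a_I\ne0\},\qquad v'(a)=[T,N(a)].
\]
By Definition~\ref{def:aug} and Corollary~\ref{cor:embed}, $(K,v')$ is a valued ring. For $a\in R$ we have $N(a)=\psi_T(v(a))$, so $v'(a)=v(a)$ by the attachment constraints. Each $c\in T$ equals $v'(1_c)$, where $1_c\in K$ is the characteristic function of $\psi_T(c)$.

Let $a,b_1,\dots,b_r$ be as in (ii). Then $N(a)\subseteq N(b_1)\cup\dots\cup N(b_r)$. For each $I\in N(a)$, some $(b_i)_I$ is nonzero, so $a_I=a_Ih\,(b_i)_I\,g$ for suitable $g,h\in K_I$. Combining the coordinates, we obtain $a=\sum_{i}s_ib_it_i$ with $s_i,t_i\in K$.

Let $R'$ be generated by $R$, the elements $1_c$ for $c\in T$, and one such choice of $s_i,t_i$ for each tuple in (ii). Then $|R'|\le\nu$, and the restriction of $v'$ to $R'$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}

Choose an infinite cardinal $\mu$ such that $\sigma$ has at most $\mu$ subformulas and at most $\mu$ variables. Put $\nu=2^\mu$ and $\kappa=\nu^+$, and construct $G$ from $\kappa$. By Section~\ref{sec:proof1}, $\Id G$ is distributive and not representable. We will find a distributive subsemilattice $S\subseteq G$ such that $\Id S$ is representable and $\sigma$ has the same truth value in $S$ as in $G$.

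Rewrite the universal quantifier blocks of $\sigma$ using negations and existential blocks. Fix Skolem functions on $G$ for the existential subformulas of $\sigma$ and for the distributivity axiom. There are at most $\mu$ of these functions, each with at most $\mu$ arguments. Call a subsemilattice of $G$ \emph{full} if it is closed under them. By induction on subformulas, a full subsemilattice agrees with $G$ on $\sigma$, and it is also distributive. Since $\nu^\mu=\nu$, every small subset of $G$ is contained in a small full subsemilattice.

We define increasing chains of small valued rings $(R_\alpha,v_\alpha)$ and small full subsemilattices $T_\alpha$, for $\alpha<\mu^+$. Start with $R_0=\mathbb F_2$, where $v_0(0)=0$ and $v_0(1)=1$. Given $(R_\alpha,v_\alpha)$, choose $T_\alpha\supseteq v_\alpha(R_\alpha)$, and obtain $(R_{\alpha+1},v_{\alpha+1})$ from Lemma~\ref{lem:extend}. At limit ordinals, take the union of the earlier valued rings, which is small because $\mu\le\nu$. By construction,
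\[
v_\alpha(R_\alpha)\subseteq T_\alpha\subseteq v_{\alpha+1}(R_{\alpha+1}).
\]
Let $(R,v)$ be the union of all the valued rings, and let $S=\bigcup_{\alpha<\mu^+}T_\alpha=v(R)$. Any set of at most $\mu$ elements of $S$ lies in a single $T_\alpha$, so $S$ is full.

It remains to represent $\Id S$. Let $a,b_1,\dots,b_r\in R$. Then $a$ lies in the two-sided ideal generated by $b_1,\dots,b_r$ if and only if $v(a)\le v(b_1)\vee\dots\vee v(b_r)$. The ``only if'' part follows from the definition of a valued ring. The ``if'' part follows from Lemma~\ref{lem:extend}(ii), applied at a stage that contains these elements. Therefore, sending the ideal generated by $b_1,\dots,b_r$ to $v(b_1)\vee\dots\vee v(b_r)$ is a well-defined order-embedding of the finitely generated ideals of $R$ into $S$. It is onto because $S=v(R)$.

So $\Id S$ is isomorphic to the ideal lattice of $R$, and it is representable by Lemma~\ref{lem:rings}. The lattices $\Id S$ and $\Id G$ are as required. \hfill$\square$

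\end{document}
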